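\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\argmax}{argmax}

\begin{document}
\title{The gap between collapsibility and convex union representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex is convex union representable if it is the nerve of finitely many convex open sets with convex union. Such complexes are collapsible, and Jeffs and Novik showed that the converse fails. We measure the failure: in each fixed dimension $d\ge2$, a collapsible complex with $N$ faces becomes convex union representable after $O(N)$ barycentric subdivisions, and this order is optimal. Consequently, a space has a convex union representable triangulation if and only if it has a collapsible one. We also answer the other five questions of Jeffs and Novik. A convex union representable complex can be evasive, its Alexander dual need not be convex union representable, shellable $3$-balls need not be convex union representable, and $2$-dimensional complexes can require an ambient dimension linear in their number of vertices. Finally, recognizing convex union representable complexes of dimension at most $d$ is $\exists\R$-complete for every fixed $d\geq2$.
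\end{abstract}
\maketitle

\section{Introduction}

This paper determines how far a collapsible complex can be from being the nerve of a convex cover of a convex set. Following Jeffs and Novik \cite{JN}, call a simplicial complex \emph{$d$-convex union representable}, or \emph{$d$-CUR}, if it is the nerve of finitely many convex open subsets of $\R^d$ whose union is convex. Call it \emph{convex union representable}, or \emph{CUR}, if it is $d$-CUR for some $d$. The notion comes from the theory of convex neural codes, where the link of each missing codeword has to be CUR.

Chen, Frick, and Shiu \cite{CFS} proved that CUR complexes are collapsible and asked about the converse. The main result of \cite{JN} is that the converse is false, even for shellable or non-evasive complexes. It was left open whether this failure disappears under subdivision. That is one of six questions posed in \cite[Questions 10.2--10.7]{JN}. We answer all six; as far as we know, none had been answered before. Our results are as follows.

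\begin{itemize}
\item If $\Delta$ is collapsible, has dimension $d$, and has $N$ nonempty faces, then its $m$-th barycentric subdivision is CUR for all $m\ge 2(d+1)^2N$; see Theorem \ref{thm:upper}. Linearly many subdivisions can be necessary, already for $d=2$; see Theorem \ref{thm:lower}.
\item A space has a CUR triangulation if and only if it has a collapsible triangulation; see Corollary \ref{cor:spaces}.
\item There is an evasive $2$-CUR complex on six vertices, and a $3$-CUR complex on seven vertices whose Alexander dual is not CUR; see Theorems \ref{thm:evasive} and \ref{thm:dual}.
\item In every dimension at least $3$ there is a shellable ball that is not CUR; see Theorem \ref{thm:ball}.
\item For every $d$, some $2$-dimensional CUR complex with $O(d)$ vertices is not $d$-CUR; see Theorem \ref{thm:dim}. This settles the last two questions.
\item For fixed $d\ge 2$, deciding whether a complex of dimension at most $d$ is CUR is $\exists\R$-complete; see Theorem \ref{thm:ER}.
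\end{itemize}

The closest earlier work on the first two items is the following. Jeffs and Novik observed that strongly collapsible flag complexes are CUR \cite[Remark 8.9]{JN}. Adiprasito and Izmestiev \cite{AI} proved that iterated derived subdivisions make every PL sphere polytopal, and Lemma \ref{lem:sandwich} adapts their argument. Related qualitative results, which we do not use, are the connection between collapsibility and CAT(0) metrics \cite{AB} and the realization of median systems by hyperplanes in a convex set \cite{CCK}. As for the last item, hardness was known when the ambient dimension is prescribed \cite[Proposition 10.1]{JN}, \cite{SW}, and for general convex codes \cite{KLR}. Here the ambient dimension is unrestricted.

Section \ref{sec:prelim} collects background. Section \ref{sec:subdiv} states the upper bound on the number of subdivisions and proves the matching lower bound; the upper bound is proved in Section \ref{sec:proof}. Sections \ref{sec:small}--\ref{sec:dim} contain the examples, and Section \ref{sec:ER} treats recognition. Section \ref{sec:end} gives a consequence for neural codes and lists what remains open.

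\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
All complexes are finite, and we use the terminology of \cite{Bj95,JN}. A \emph{free face} is a face that is not a facet and lies in only one facet. Every collapse can be refined into steps that each delete a free face $\sigma$ and a facet $\sigma\cup\{v\}$. A complex is \emph{non-evasive} if it is a single vertex, or if it has a vertex whose link and deletion are non-evasive. Non-evasive complexes are contractible.

For a subcomplex $K$ of $\Delta$, let $\Delta-K$ be the subcomplex induced on the vertices outside $K$. If $K$ is induced, then $\Delta-K$ is a deformation retract of $|\Delta|\setminus|K|$.

We realize a complex with vertex set $V$ in $\R^V$, with the vertex $v$ at the unit vector $e_v$. Subdivisions are linear and simplicial. A \emph{derived subdivision} is defined like the barycentric subdivision $\sd\Delta$, except that the new vertex of each face may be anywhere in its relative interior. Thus every $m$-th derived subdivision is isomorphic to $\sd^m\Delta$.

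\subsection{Nerves and representability}
By the nerve theorem, the union of a finite family $\{U_v\}$ of convex open sets, or of polytopes, is homotopy equivalent to its nerve, compatibly with passing to subfamilies. Under this equivalence a closed walk $\gamma=(v_1,\dots,v_k)$ in the nerve corresponds to any closed polygon with consecutive vertices $p_i\in U_{v_i}\cap U_{v_{i+1}}$. We write $P_\gamma$ for such a polygon. It has $k$ sides, one in each $U_{v_i}$.

We use the following results. In order, they come from Proposition 4.2, Corollary 3.2, Theorem 5.1, Theorem 7.1, and Corollary 5.2 with Proposition 8.4 of \cite{JN}.

\begin{theorem}[Jeffs--Novik]\label{thm:JN}
Let $\Delta$ be a simplicial complex.
\begin{enumerate}
\item[(a)] $\Delta$ is $d$-CUR if and only if it is the nerve of closed convex sets in $\R^d$ with convex union. In that case it has an open representation whose closures are polytopes with nerve $\Delta$ and convex union.
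\item[(b)] If $\{U_v\}$ is an open convex union representation of $\Delta$ and $C$ is convex, then $\Delta$ collapses onto the nerve of $\{U_v\cap C\}$.
\item[(c)] If $\Delta$ is CUR and $\tau_1,\tau_2$ are faces with $\tau_1\cup\tau_2\notin\Delta$, then $\Delta=\Delta_1\cup\Delta_2$ for subcomplexes $\Delta_i\not\ni\tau_i$ onto which $\Delta$ collapses.
\item[(d)] If $\Delta$ is CUR and all its free faces lie in $k$ facets, then $\Delta$ is $(k-1)$-CUR.
\item[(e)] The suspension of $\Delta$ is $(d+1)$-CUR if and only if $\Delta$ is $d$-CUR.
\end{enumerate}
\end{theorem}

\section{Subdivisions of collapsible complexes}\label{sec:subdiv}

Our main positive result is the following. Its proof occupies the next section.

\begin{theorem}\label{thm:upper}
If $\Delta$ is a collapsible complex of dimension $d$ with $N$ nonempty faces, then $\sd^m\Delta$ is CUR for all $m\ge2(d+1)^2N$. If $\Delta$ is only PL homeomorphic to a collapsible complex, then $\sd^m\Delta$ is CUR for all sufficiently large $m$.
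\end{theorem}

Since CUR complexes are collapsible, this answers both parts of \cite[Question 10.5]{JN}.

\begin{corollary}\label{cor:spaces}
For a complex $\Delta$ the following are equivalent: some subdivision of $\Delta$ is collapsible; some subdivision of $\Delta$ is CUR; $\sd^m\Delta$ is CUR for all large $m$. A topological space has a CUR triangulation if and only if it has a collapsible triangulation.
\end{corollary}

We now show that the linear bound cannot be improved. Let $M$ be the complex with facets
\[
126,\ 135,\ 234,\ 145,\ 146,\ 245,\ 256,\ 346,\ 356 .
\]
It is the six-vertex projective plane with the facet $123$ removed, so it is a M\"obius band bounded by the $3$-cycle on $1,2,3$. Collapsing successively the edges $12$, $13$, $23$, then $15$, $16$, $24$, $26$, $34$, $35$, and then the vertices $1,2,3$ leaves the $3$-cycle on $4,5,6$. We call this cycle the \emph{core}. The boundary is homotopic to the core traversed twice.

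Take disjoint $3$-cycles $c_0,\dots,c_n$. For $1\le k\le n$ attach a copy of $M$ with core $c_{k-1}$ and boundary $c_k$, and attach a cone $D$ over $c_0$. The resulting complex $X_n$ has $3n+4$ vertices, $12n+6$ edges, and $9n+3$ triangles. It collapses onto $D$ one band at a time, so it is collapsible.

\begin{theorem}\label{thm:lower}
In every CUR subdivision of $X_n$, the cycle $c_n$ is divided into at least $2^{n+1}$ edges. In particular, $\sd^mX_n$ is not CUR for $m<n$.
\end{theorem}

\begin{proof}
Let $Y$ be a CUR subdivision, and let $t_1,t_2$ be distinct triangles of $Y$ in $D$. Theorem \ref{thm:JN}(c) gives $Y=Y_1\cup Y_2$ with $t_i\notin Y_i$ and $H^2(Y,Y_i;\Z)=0$. The cochain $t_i^*$ dual to $t_i$ is a relative cocycle, because $Y$ is $2$-dimensional. Hence there is an integral $1$-cochain $\alpha_i$ that vanishes on $Y_i$ and satisfies $\delta\alpha_i=t_i^*$.

Label each oriented edge $e$ by the element
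\[
\omega(e)=a^{\alpha_1(e)}b^{\alpha_2(e)}
\]
of the free group on $a,b$, and extend $\omega$ multiplicatively to edge paths. Every edge lies in $Y_1$ or $Y_2$, so each label is a power of a single generator, and reversing an edge inverts its label. If $t$ is a triangle of $Y_1$, then $\omega(\partial t)=b^{\delta\alpha_2(t)}$, and symmetrically for $Y_2$. So $\omega(\partial t)=1$ for all $t\ne t_1,t_2$. It follows that closed edge paths that are freely homotopic in $Y\setminus\{t_1,t_2\}$ have conjugate labels. In particular, $\omega(c_n)$ is conjugate to $g^{\pm2^n}$, where $g=\omega(c_0)$.

Since $c_0$ bounds $D$, the exponent sums of $a$ and $b$ in $g$ are $\alpha_1(c_0)=\pm1$ and $\alpha_2(c_0)=\pm1$. Thus the cyclically reduced form of $g$ has at least two syllables, counted cyclically, and that of $g^{\pm2^n}$ has at least $2^{n+1}$. No conjugate of $g^{\pm 2^n}$ is then a product of fewer than $2^{n+1}$ powers of generators. Each edge of $c_n$ contributes one such power, which proves the first claim. In $\sd^mX_n$ the cycle $c_n$ has $3\cdot2^m$ edges, and this is less than $2^{n+1}$ when $m<n$.
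\end{proof}

\begin{corollary}\label{cor:sharp}
For $d\ge2$ and $N\geq 37$, let $m_d(N)$ be the least $m$ such that $\sd^m\Delta$ is CUR for every collapsible $\Delta$ of dimension at most $d$ with at most $N$ nonempty faces. Then
\[
\Big\lfloor\frac{N-13}{24}\Big\rfloor\le m_d(N)\le2(d+1)^2N .
\]
\end{corollary}

Barycentric subdivisions of collapsible complexes are non-evasive \cite{Wel}. So, strengthening \cite[Corollary 3.5]{JN}, there are non-evasive $2$-complexes that stay non-CUR through any prescribed number of barycentric subdivisions.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:proof}

Subdividing a CUR complex can destroy the property (see Remark \ref{rem:stellar}). We therefore work with a smaller class, modeled on regular triangulations. For $f\in\R^V$, let $\argmax f\subseteq V$ be the set on which $f$ attains its maximum.

\begin{definition}
Let $\Delta$ have vertex set $V\neq\emptyset$. A convex set $C\subseteq\R^V$ \emph{supports} $\Delta$ if
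\[
\Delta=\{\sigma\subseteq V\mid\sigma\subseteq\argmax f\text{ for some }f\in C\}.
\]
We call $\Delta$ \emph{coherent} if some convex set supports it.
\end{definition}

\begin{lemma}\label{lem:coherent}
A coherent complex $\Delta$ is CUR. Moreover, there are a supporting polytope $C$ and a number $\delta>0$ such that
\begin{enumerate}
\item[(i)] $\{v\mid f(v)\ge\max f-\delta\}$ is a face of $\Delta$ for every $f\in C$, and
\item[(ii)] every nonempty face $\sigma$ equals $\argmax f_\sigma$ for some interior point $f_\sigma$ of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choosing one function for each facet and taking the convex hull gives a supporting polytope $C_0$. The polytopes $\{f\in C_0\mid v\in\argmax f\}$, $v\in V$, cover $C_0$ and have nerve $\Delta$. So $\Delta$ is CUR by Theorem \ref{thm:JN}(a).

For a nonface $\rho$, the function $f\mapsto\max f-\min_\rho f$ is positive on any supporting polytope. By compactness, (i) holds for every supporting polytope with a suitable constant. If $\delta_0$ is such a constant for $C_0$, then $C=C_0+[-\delta_0/2,\delta_0/2]^V$ also supports $\Delta$. Given $\sigma\subseteq\argmax f$ with $f\in C_0$, obtain $f_\sigma$ by raising $f$ by $\delta_0/4$ on $\sigma$.
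\end{proof}

\begin{lemma}\label{lem:cone}
Let $\Delta$ be coherent, let $L\subseteq\Delta$ be a subcomplex that is a cone with apex $u$, and let $w$ be a new vertex. Then $\Delta\cup(w*L)$ is coherent.
\end{lemma}

\begin{proof}
Take $C$ as in Lemma \ref{lem:coherent}. Let $C'$ be the convex set of pairs $(f,y)\in C\times\R$, where $y$ is the value at $w$, such that
\[
y+\sum_{v\in\rho}f(v)<(|\rho|+1)f(u)\qquad\text{for all }\rho\subseteq V\text{ with }\rho\notin L .
\]
The inequality for $\rho$ prevents $\rho\cup\{w\}$ from lying in $\argmax(f,y)$. So every argmax is a face of $\Delta\cup(w*L)$. The faces of $\Delta$ all occur, with $y$ very negative. If $\gamma$ is a facet of $L$, then $u\in\gamma$ and no $\rho\notin L$ is contained in $\gamma$. Hence $(f_\gamma,f_\gamma(u))\in C'$, and its argmax is $\gamma\cup\{w\}$.
\end{proof}

In particular, every strongly collapsible complex in the sense of \cite{BM} is CUR, whether or not it is flag. The first paragraph of the next proof follows \cite{AI}.

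\begin{lemma}\label{lem:sandwich}
Let $R$ be a coherent subdivision of $\Delta$, and let $T$ be an iterated derived subdivision of $\Delta$ that refines $R$. Then $T$ is coherent.
\end{lemma}

\begin{proof}
There is a function $\psi\colon|\Delta|\to\R$, affine on the simplices of $T$, that on each simplex of $\Delta$ is strictly concave across every interior wall of $T$. Indeed, $T$ arises from $\Delta$ by stellar subdivisions. Start with $\psi=0$, and at each step add a small positive multiple of the piecewise linear function that is $1$ at the new vertex and $0$ at all others. This function is strictly concave across the walls inside the old simplices, and a small multiple does not disturb the old walls. Consequently $\psi$ is concave on each simplex of $R$, and
\begin{equation}\label{eq:psi}
\text{\parbox{0.8\textwidth}{a convex subset of a simplex of $R$ on which $\psi$ is affine lies in a simplex of $T$.}}
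\end{equation}

Take $C$ and $\delta$ for $R$ as in Lemma \ref{lem:coherent}, and extend each $f\in C$ affinely over the simplices of $R$. We claim that for small $\varepsilon>0$ the restrictions of the functions $f+\varepsilon\psi$, $f\in C$, to the vertices of $T$ form a set that supports $T$. This set is clearly convex.

Let $\kappa$ be the least positive barycentric coordinate, with respect to $R$, of a vertex of $T$. Given $f\in C$, let $\sigma\in R$ be the face in Lemma \ref{lem:coherent}(i). A vertex $x$ of $T$ outside $|\sigma|$ has $f(x)\le\max f-\kappa\delta$. So if $2\varepsilon\max|\psi|<\kappa\delta$, then $f+\varepsilon\psi$ is maximal only at points of $|\sigma|$. It is concave there, so by \eqref{eq:psi} its argmax is a face of $T$.

Conversely, let $\gamma$ be a facet of $T$, and let $\sigma$ be the facet of $R$ containing it. Let $\ell$ be the affine function on $|\sigma|$ that equals $-\psi$ on $|\gamma|$, and set $\ell=0$ at the other vertices of $R$. By concavity and \eqref{eq:psi}, $\ell+\psi$ attains its maximum over $|\sigma|$ exactly on $|\gamma|$. For small $\varepsilon$ we have $f_\sigma+\varepsilon\ell\in C$, and the argmax of $f_\sigma+\varepsilon\ell+\varepsilon\psi$ is $\gamma$.
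\end{proof}

Taking $R=\Delta$ shows that iterated derived subdivisions of coherent complexes are coherent.

It remains to find a coherent subdivision that is refined by a short sequence of derived subdivisions. Suppose that a function $g$ is affine on the simplices of a complex $T$. For each simplex on which $g$ takes both signs, put the new vertex at a relative interior point where $g=0$. In the resulting derived subdivision, each simplex satisfies $g\ge0$ or $g\le0$. We call this \emph{cutting along $g$}. By cutting along the affine functions that define the simplices of a subdivision $R$ of $\Delta$, one recovers the classical fact that some iterated derived subdivision of $\Delta$ refines $R$.

A map $\varphi\colon|T|\to|R|$ is \emph{adapted to $R$} if it sends each simplex of $T$ affinely into a simplex of $R$. A subdivision $R$ of $\Delta$ has \emph{depth at most $s$} if, for every complex $T$ and every $\varphi\colon|T|\to|\Delta|$ adapted to $\Delta$, the map $\varphi$ becomes adapted to $R$ on some $s$-th derived subdivision of $T$. A \emph{coloring} assigns distinct colors to adjacent vertices.

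\begin{proposition}\label{prop:depth}
Suppose that $\dim\Delta\le d$ and that $\Delta$ collapses to a vertex in $k$ steps, each deleting two faces. Then $\Delta$ has a coherent subdivision $R$ of depth at most $3(d+1)^2k$ that has a coloring by $0,\dots,d$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let the first step delete $\sigma$ and $\tau=\sigma\cup\{v\}$, leaving $\Delta'$. Let $R'$ be the subdivision of $\Delta'$ given by induction, and let $c$ be its coloring.

Let $B\subseteq\Delta'$ consist of the faces of $\tau$ that do not contain $\sigma$, and let $w$ be the barycenter of $\sigma$. For $x\in|\Delta|$ put
\[
t(x)=|\sigma|\min_{u\in\sigma}x_u,\qquad r(x)=x+t(x)(e_v-w),
\]
where $|\sigma|$ here is the cardinality. The map $x\mapsto(r(x),t(x))$ identifies $|\Delta|$ with
\[
\big(|\Delta'|\times\{0\}\big)\cup\{(y,t)\mid y\in|B|,\ 0\le t\le y_v\}.
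\]
Its inverse $(y,t)\mapsto y+t(w-e_v)$ is affine.

\emph{Construction.} For a vertex $u$ of $R'$ in $|B|$, let $u^+$ be the point $(u,u_v)$. For $-1\le j\le d$, let $g_j$ be the function that is affine on the simplices of $R'$, equals $u_v$ at each vertex $u\in|B|$ with $c(u)\le j$, and vanishes at all other vertices. Thus $g_{-1}=0$, and $g_d(y)=y_v$ on $|B|$.

Let $\gamma\subseteq|B|$ be a simplex of $R'$ with vertices $u_0,\dots,u_p$ in increasing order of color. If $c(u_i)=j$ and $u_i^+\ne u_i$, then the region over $\gamma$ between the graphs of $g_{j-1}$ and $g_j$ is the simplex
\[
\conv\{u_0^+,\dots,u_i^+,u_i,\dots,u_p\}.
\]
If there is no such $i$, the two graphs agree over $\gamma$. These simplices, together with $R'$, form a subdivision $S$ of $\Delta$, the staircase triangulation.

We can build $S$ from $R'$ by adding the vertices $u^+\ne u$ in increasing order of color. When $u^+$ is added, it is joined to the star of $u$ in the graph of $g_{c(u)-1}$ over $|B|$. This star is a cone with apex $u$, so $S$ is coherent by Lemma \ref{lem:cone}. Put $R=\sd S$. It is coherent by Lemma \ref{lem:sandwich}, and it is colored by the dimensions of the faces of $S$.

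\emph{Depth.} Let $\varphi\colon|T|\to|\Delta|$ be adapted to $\Delta$. We subdivide $T$ in four stages, writing functions on $|\Delta|$ for their compositions with $\varphi$.

(1) Cut along $x_u-x_{u'}$ for all pairs $u,u'\in\sigma$. This takes at most $\binom d2$ derived subdivisions. Afterwards $t$ is affine on each simplex, and $r\circ\varphi$ is adapted to $\Delta'$.

(2) Use at most $3(d+1)^2(k-1)$ derived subdivisions to make $r\circ\varphi$ adapted to $R'$.

(3) Cut along $t-g_j\circ r$ for $j=0,\dots,d-1$. Now $\varphi$ is adapted to $S$. Indeed, let $Z$ be a simplex of the current subdivision. If $t$ vanishes on $Z$, then $\varphi(Z)$ lies in a simplex of $R'$. Otherwise $\varphi(Z)$ lies in $\tau$, and its image under $r$ lies in a simplex $\gamma\subseteq|B|$ of $R'$. Take the least $j\ge0$ with $t\le g_j\circ r$ on $Z$. Then $\varphi(Z)$ lies over $\gamma$ between the graphs of $g_{j-1}$ and $g_j$.

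(4) Color $S$ with $2d+2$ colors by giving each $u^+\neq u$ the color $c(u)+d+1$. Let $\lambda_i$ be affine on the simplices of $S$, equal to $1$ at the vertices of color $i$ and to $0$ at the others. Cut along $\lambda_i-\lambda_j$ for all $i<j$. On each simplex the barycentric coordinates with respect to $S$ are now weakly ordered in a fixed way, so $\varphi$ is adapted to $\sd S=R$.

Stages (1), (3), and (4) use at most $\binom d2+d+\binom{2d+2}2\le3(d+1)^2$ derived subdivisions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $\Delta$ is collapsible, apply Proposition \ref{prop:depth} with $k=(N-1)/2$, and take $\varphi$ to be the identity. For every $m\ge2(d+1)^2N$, some $m$-th derived subdivision of $\Delta$ refines the coherent subdivision $R$. By Lemmas \ref{lem:sandwich} and \ref{lem:coherent}, $\sd^m\Delta$ is CUR.

Now let $\Delta$ be PL homeomorphic to a collapsible complex. By Proposition \ref{prop:depth} it is PL homeomorphic to a coherent complex $K$. So some subdivision $K'$ of $K$ is isomorphic to a subdivision of $\Delta$. An iterated derived subdivision of $K$ that refines $K'$ is coherent, and the isomorphism carries it to a coherent subdivision $R$ of $\Delta$. For all large $m$, some $m$-th derived subdivision of $\Delta$ refines $R$, and we conclude as before.
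\end{proof}

\section{Evasiveness and Alexander duality}\label{sec:small}

A CUR complex and its Alexander dual are both collapsible \cite[Theorem 6.3]{JN}. Questions 10.2 and 10.3 of \cite{JN} propose two strengthenings: that the complex is non-evasive, and that its dual is CUR. Both are false. Small collapsible evasive complexes were known before (see \cite[Section 5]{BM}); the point of the next theorem is the representation.

\begin{theorem}\label{thm:evasive}
There is a $2$-dimensional $2$-CUR complex on six vertices in which no vertex link is contractible. In particular, this complex is evasive.
\end{theorem}

\begin{proof}
Take indices modulo $3$. In the triangle $\{u\in\R^3\mid u_i\ge0,\ u_1+u_2+u_3=1\}$ consider the closed convex sets
\[
A_i=\{2u_{i+1}\le u_i,\ u_{i+1}\le2u_{i+2}\},\qquad
B_i=\{u_{i+1}\le u_i,\ u_{i+1}\le u_{i+2}\le4u_{i+1}\}.
\]
The corner $e_i$ lies in exactly $A_i,A_{i+1},B_i$. The open side from $e_i$ to $e_{i+1}$ lies in $A_{i+1}$ and meets no other set.

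In the interior put $x_i=\log_2(u_i/u_{i+1})$, so that $x_1+x_2+x_3=0$. There
\[
A_i=\{x_i\ge1,\ x_{i+1}\le1\},\qquad B_i=\{x_i\ge0,\ -2\le x_{i+1}\le0\}.
\]
Given an interior point, choose $i$ with $x_i\ge0\ge x_{i+1}$. If $x_{i+1}\ge-2$, the point is in $B_i$. If not, it is in $A_i$ when $x_i\ge1$, and in $A_{i+2}$ when $x_i<1$. So the six sets cover the triangle.

No interior point lies in $A_i\cap B_{i-1}$ or in $A_1\cap A_2\cap A_3$. The maximal subfamilies that avoid these are
\[
B_1B_2B_3,\qquad A_iB_iB_{i+1},\qquad A_iA_{i+1}B_{i+1}.
\]
They occur at $(x_i,x_{i+1},x_{i+2})=(0,0,0)$, $(1,0,-1)$, and $(1,1,-2)$, respectively. Together with the three triples $A_iA_{i+1}B_i$ from the corners, these are the ten facets of the nerve.

Each vertex lies in five of these triangles. Its link is therefore a graph with five edges on at most five vertices, and so contains a cycle.
\end{proof}

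Recall that the Alexander dual of a complex $\Delta$ on $[n]$ is $\Delta^*=\{\sigma\subseteq[n]\mid[n]\setminus\sigma\notin\Delta\}$.

\begin{theorem}\label{thm:dual}
There is a $3$-CUR complex on seven vertices whose Alexander dual is not CUR.
\end{theorem}

\begin{proof}
Write $s=u_1+u_2+u_3$. In the tetrahedron $\{u\in\R^3\mid u_i\ge0,\ s\le5\}$ define, for $\{i,j,k\}=\{1,2,3\}$,
\[
A_i=\{u_i=0\},\qquad A_{3+i}=\{s\ge3,\ |u_j-u_k|\le2s-5\},\qquad A_7=\{s\le3\}.
\]
Some two coordinates of $u$ differ by at most $s/3$, and $s/3\le2s-5$ for $s\ge3$. So these closed convex sets cover the tetrahedron, and their nerve $\Delta$ is $3$-CUR.

The only point of $A_1\cap A_2\cap A_3$ is the origin, which misses $A_4,A_5,A_6$. The corners with $s=5$ give the faces $12456$, $13456$, and $23456$. Hence a subset of $[6]$ is a face exactly when it does not properly contain $123$.

Next we find the link of $7$. Points with $s<3$ give $123$ and its subsets. Interior points of the triangle $s=3$ give $456$, at $(1,1,1)$, and its subsets. The side $\{(0,x,3-x)\}$ of this triangle meets $A_6$, $A_4$, $A_5$ in the intervals $[0,1]$, $[1,2]$, $[2,3]$, respectively. It gives the faces $126$, $146$, $145$, $135$. By cyclic symmetry, the link of $7$ is $M\cup\{123,456\}$, with $M$ as in Section \ref{sec:subdiv}.

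The complex $M\cup\{123\}$ contains all pairs, no $4$-sets, and exactly one of any two complementary triples. It is therefore its own Alexander dual on $[6]$, and the dual of $M\cup\{123,456\}$ is $M$. Thus the faces of $\Delta^*$ that avoid $7$ are those of $M$. For $\sigma\subseteq[6]$, we have $\sigma\cup\{7\}\in\Delta^*$ exactly when $[6]\setminus\sigma\supsetneq123$, that is, when $\sigma\subsetneq456$. So $\Delta^*=X_1$, which is not CUR by Theorem \ref{thm:lower}.
\end{proof}

\begin{remark}\label{rem:stellar}
The sets $A_1,\dots,A_6$ restricted to the triangle $s=3$ show that $M\cup\{456\}$ is $2$-CUR. Its stellar subdivision at $456$ is $X_1$, which is not CUR.
\end{remark}

\section{Shellable balls}\label{sec:balls}

All $2$-dimensional simplicial balls are CUR \cite[Corollary 8.11]{JN}. The following theorem therefore answers \cite[Question 10.4]{JN} in every dimension. It uses the known phenomenon that short cycles in shellable complexes can be entangled; compare \cite{HZ}.

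\begin{theorem}\label{thm:ball}
For every $d\ge3$ there is a shellable $d$-ball that is not CUR.
\end{theorem}

\begin{lemma}\label{lem:link}
For every $q\geq1$ there is a shellable $3$-ball with an induced $4$-cycle $K$ in its interior, and a $4$-cycle $Z$ disjoint from $K$ that has linking number $\pm q$ with $K$.
\end{lemma}

\begin{proof}
We use two operations on a shellable $3$-ball $B$ with a disc $D\subseteq\partial B$. The first attaches a cone over $D$ with a new apex. The second attaches a cone over the sphere $D\cup D'$, where $D'$ is a disc with $D'\cap B=\partial D'=\partial D$. Both give shellable balls: append the new tetrahedra along a shelling of $D$, or along a shelling of $D\cup D'$ that starts with $D$. Such shellings exist by \cite{DK}.

Choose four points $a,b,p,p'$ on a $2$-sphere. Choose two arcs $J_1,J_2$ from $p$ to $p'$ that avoid $a$ and $b$, such that the loop $J_1J_2^{-1}$ winds $q$ times around the annulus complementary to $\{a,b\}$. Take a triangulation $\Sigma$ of the sphere with the four points as vertices, so fine that $a$ and $b$ are not adjacent and each $J_i$ lies in a disc subcomplex $D_i$ avoiding $a$ and $b$. We may assume that $p,p'\in\partial D_1$ and that $\partial D_1$ is induced in $D_1$.

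Start with the cone $x*\Sigma$ and proceed as follows.
\begin{enumerate}
\item Attach $x'*(D_1\cup D_1')$, where $D_1'$ is a copy of $D_1$ with new interior vertices. Identify the new boundary $\Sigma'$ with $\Sigma$.
\item Attach $y'*D_2$ along $D_2\subseteq\Sigma'$.
\item Attach a cone with apex $y$ over the whole boundary minus one open triangle that avoids $a$ and $b$.
\item Attach a cone over the star of $y$ in the boundary.
\end{enumerate}

The cycle $K=(x,a,y,b)$ is induced and lies in the interior. Put $Z=(p,x',p',y')$. The cones in steps (1) and (2) miss $K$, and inside them the two halves of $Z$ are homotopic to the copies of $J_1$ and $J_2$ in $\Sigma'$. The cycle $K$ crosses $\Sigma'$ exactly at $a$ and $b$. So in the complement of $K$, the cycle $Z$ is homologous to $\pm q$ meridians.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Suspensions of shellable balls are shellable balls, so by Theorem \ref{thm:JN}(e) it suffices to treat $d=3$. Take $B_0,K,Z$ from Lemma \ref{lem:link} with $q=65$. The ball $\sd B_0$ is shellable \cite{Bj80}. Attach to it a cone over its boundary minus one open triangle. This gives a shellable ball $B$ whose boundary has only four vertices $v_1,\dots,v_4$.

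Let $K'=\sd K$, $Z'=\sd Z$, and $F=\sd(B_0-K)$. The cycles $K'$ and $Z'$ have length $8$. The subcomplexes $K'$ and $F$ are induced, and no edge joins $K'$ to $F$ or to any $v_i$. The inclusion $F\subseteq B-K'$ induces an isomorphism on $H_1$, as both are models of the complement of $K$. Moreover, $Z'$ represents $\pm q$ in $H_1(F)\cong\Z$.

Suppose that $B$ has a representation $\{U_v\}$, chosen as in Theorem \ref{thm:JN}(a). Let $\sigma_i$ be the facet that contains the boundary triangle opposite to $v_i$, and pick $p_i\in\bigcap_{v\in\sigma_i}U_v$. Every free face of $B$ lies in some $\sigma_i$, so a nontrivial collapse deletes some $\sigma_i$. By Theorem \ref{thm:JN}(b), the nerve is therefore still $B$ after restriction to $\conv\{p_1,\dots,p_4\}$.

Pull the closures of the $U_v$ back along the affine map from a tetrahedron $T\subset\R^3$ that sends its vertices to the $p_i$. We obtain polytopes $Q_v$ that cover $T$ and have nerve $B$. The $i$-th facet of $T$ lies in $Q_{v_i}$. Put
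\[
A=\bigcup_{v\in K'}Q_v,\qquad E=\bigcup_{v\in F}Q_v,\qquad E'=\bigcup_{v\notin K'}Q_v .
\]
Then $A$ lies in the interior of $T$, and $E\subseteq T\setminus A\subseteq E'$. By the nerve theorem $H_1(E)\to H_1(E')$ is an isomorphism. Hence $H_1(E)\cong\Z$ injects into $H_1(T\setminus A)=H_1(\R^3\setminus A)$.

The set $A$ is homotopy equivalent to a circle, and $P_{K'}$ generates $H_1(A)$. By Alexander duality, linking with $P_{K'}$ is an isomorphism $H_1(\R^3\setminus A)\to\Z$. So the linking number of $P_{Z'}$ and $P_{K'}$ is a nonzero multiple of $65$. But two octagons cross at most $64$ times in a generic projection, a contradiction.
\end{proof}

\section{Complexes that require a large ambient dimension}\label{sec:dim}

Every $2$-dimensional complex is the nerve of convex sets in $\R^5$; see \cite[Section 3.1]{Tan}. No such bound holds once the union has to be convex.

\begin{theorem}\label{thm:dim}
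For every $d\ge1$ there is a $2$-dimensional CUR complex with $250(d+1)+2$ vertices that is not $d$-CUR.
\end{theorem}

\begin{lemma}\label{lem:paths}
Let $P_1,\dots,P_k$ be paths, not necessarily distinct or disjoint, where $k\ge2$. Let $G$ be their union, and let $o,w_1,\dots,w_k$ be new vertices. Then $(o*G)\cup\bigcup_j(w_j*P_j)$ is CUR.
\end{lemma}

\begin{proof}
Let $C$ be a $(2k-1)$-simplex, viewed as the join of segments $L_1,\dots,L_k$. Write its points as $\sum t_jx_j$ with $x_j\in L_j$, $t_j\geq 0$, and $\sum t_j=1$. Divide $L_j$ into consecutive closed intervals $I_{j,v}$, $v\in P_j$, with nerve $P_j$, and put $I_{j,v}=\emptyset$ for $v\notin P_j$. The polytope $A_v=\conv\bigcup_jI_{j,v}$ consists of the points with $x_j\in I_{j,v}$ whenever $t_j>0$. So the $A_v$ have nerve $G$, and their traces on $L_j$ have nerve $P_j$.

Choose $\varepsilon>0$ such that passing to closed $\varepsilon$-neighborhoods in $C$ does not change the nerve of the family formed by all $A_v$ and all $L_j$. Let $A_v'$ be the neighborhood of $A_v$. Choose $0<\delta<1/2$ such that every point with $t_j\ge1-\delta$ is within $\varepsilon$ of its component $x_j$. Put
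\[
A_o'=\{t_j\le1-\delta\text{ for all }j\},\qquad A_{w_j}'=\{t_j\ge1-\delta/2\}.
\]
These $k+1$ convex sets are pairwise disjoint, and the $A_v'$ cover the complement of $A_o'$. The sets $A_v'$ have nerve $G$, and their traces on $A'_{w_j}$ have nerve $P_j$. Finally, a face of $P_j$ is witnessed by a point $y\in L_j$. It is then also witnessed in $A_o'$, by $(1-\delta)y+\delta y'$ for any $y'$ in another segment. Theorem \ref{thm:JN}(a) completes the proof.
\end{proof}

We recover an arbitrary sign matrix from a representation, and then count sign patterns as Alon, Frankl, and R\"odl do in \cite{AFR}.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Put $n=50(d+1)$, and take vertices $s,a_1,\dots,a_n,b_1,\dots,b_n$. Let $E$ be an $n\times n$ matrix with entries $\pm1$. Its $j$-th row defines the path
\[
P_j=(s,x_1,\dots,x_n,y_1,\dots,y_n),
\]
where $(x_i,y_i)=(a_i,b_i)$ if $E_{ji}=1$, and $(x_i,y_i)=(b_i,a_i)$ otherwise. Apply Lemma \ref{lem:paths} with each $P_j$ listed three times. This gives a $2$-dimensional CUR complex $\Delta_E$ with $5n+2$ vertices, in which $a_i$ and $b_i$ are not adjacent.

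Suppose that $\{U_v\}$ represents $\Delta_E$ in $\R^d$. Choose affine functions $h_i$ that are positive on $U_{a_i}$ and negative on $U_{b_i}$. For each of the $3n$ apices $w\neq o$, choose $p_w\in U_s\cap U_w$ at which no $h_i$ vanishes. We claim that $h_i(p_w)$ has sign $E_{ji}$ for at least two of the three apices $w$ over $P_j$.

Suppose not. Then two of these points, $p_w$ and $p_{w'}$, lie in the open halfspace $H$ bounded by $\{h_i=0\}$ that contains $U_{y_i}$. The nerve $\Gamma$ of $\{U_v\cap H\}$ is acyclic. It contains the cycle $(s,w,y_i,w')$ but not the vertex $x_i$. In $\Delta_E$ this cycle bounds the disc obtained by joining $w$ and $w'$ to the part of $P_j$ from $s$ to $y_i$, and this disc contains $x_i$. Since $\Delta_E$ is acyclic and $2$-dimensional, the cycle bounds no other $2$-chain. So it does not bound in $\Gamma$, a contradiction.

Thus $E$ is determined by the signs of the $m=3n^2$ numbers $h_i(p_w)$. These are quadratic polynomials in the coefficients of the $h_i$ and the coordinates of the $p_w$, hence in at most $\ell=4n(d+1)=2n^2/25$ variables. By Warren's theorem \cite{War}, $m\ge\ell$ quadratic polynomials in $\ell$ variables have at most $(8em/\ell)^\ell$ sign patterns without zeros. Here
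\[
(8em/\ell)^\ell=(300e)^\ell<2^{10\ell}<2^{n^2}.
\]
So $\Delta_E$ is not $d$-CUR for some $E$.
\end{proof}

This answers \cite[Questions 10.6 and 10.7]{JN}.

\begin{corollary}
For each $k\ge2$, there are $k$-dimensional CUR complexes that require arbitrarily large ambient dimension. For arbitrarily large $d$, some complex is the nerve of convex sets in $\R^d$ and is $(d+1)$-CUR, but is not $d$-CUR.
\end{corollary}

\begin{proof}
For the first claim take suspensions and use Theorem \ref{thm:JN}(e). For the second, take a $2$-dimensional CUR complex whose least ambient dimension is $d+1\ge6$, and recall that it is the nerve of convex sets in $\R^5$.
\end{proof}

\section{Recognizing convex union representable complexes}\label{sec:ER}

The class $\exists\R$ consists of the problems that reduce in polynomial time to the existential theory of the reals; it contains NP. Consider a simple arrangement $\A$ of $x$-monotone pseudolines, any two of which cross once. Each cell has a sign vector recording the pseudolines it lies above. The arrangement is \emph{stretchable} if some arrangement of oriented lines has the same sign vectors of cells. Deciding stretchability is $\exists\R$-complete by Mn\"ev's theorem \cite{Mn}; see \cite{Mat}.

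\begin{theorem}\label{thm:ER}
For each fixed $d\ge2$, deciding whether a complex of dimension at most $d$ is CUR is $\exists\R$-complete. It is already $\exists\R$-hard for $2$-dimensional complexes with three free faces.
\end{theorem}

\begin{proof}[Proof of hardness]
Given $\A$, add one steep pseudoline that crosses all the others to the left of their crossings. Enclose all crossings in a triangular frame with left side $L$, right side $R$, and a base, so that each pseudoline runs from $L$ to $R$ and the corner $L\cap R$ is above all of them. If $\A$ is stretchable, the whole drawing can be made straight, using a tall frame.

Call the pseudolines and the three sides \emph{curves}, and let $G$ be their intersection graph. For each cell $c$ of the drawing, its sides in counterclockwise order form a cycle $\partial c$ in $G$. Put
\[
\Delta=G\cup\bigcup_c\,(c*\partial c).
\]
The graph $G$ is homotopy equivalent to the union of the curves, and the cycles $\partial c$ form a basis of $H_1(G)$. A closed walk $\gamma$ has class $\sum_cw_c(\gamma)\,\partial c$, where $w_c(\gamma)$ is the winding number around $c$ of the corresponding loop in the drawing. The free faces of $\Delta$ are the three edges of $G$ that come from the corners of the frame. We show that $\Delta$ is CUR if and only if $\A$ is stretchable.

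If the drawing is straight, thicken each curve to a thin closed strip inside the frame, and represent the cells by the closures of the remaining regions. These convex sets cover the frame triangle and have nerve $\Delta$.

Conversely, let $\Delta$ be CUR. By Theorem \ref{thm:JN}(d) and (a), it is represented by convex polygons $Q_v\subset\R^2$ with convex union. Let $E$ be the union of the polygons that represent curves. The bounded components of $\R^2\setminus E$, or \emph{holes}, are as numerous as the cells, by the nerve theorem. The holes are covered by the pairwise disjoint closed sets $Q_c$, so each hole lies in one $Q_c$ and misses the others. Adding $Q_c$ to $E$ lowers the rank of $H_1$, so $Q_c$ contains a hole, and hence exactly one. Pick a point $z_c$ in it.

Winding numbers around the points $z_c$ give coordinates on $H_1(E;\Z)$. The polygon $P_{\partial c}$ bounds in $E\cup Q_c$, so its winding number is $0$ around $z_{c'}$ for $c'\ne c$, and hence is some $\epsilon_c=\pm1$ around $z_c$. The frame cycle has class $\sum\partial c$, so its polygon winds $\epsilon_c$ times around each $z_c$. That polygon is a triangle, so all $\epsilon_c$ agree. After a reflection we may assume that
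\begin{equation}\label{eq:wind}
\text{every polygon $P_\gamma$, for $\gamma$ in $G$, winds $w_c(\gamma)$ times around $z_c$.}
\end{equation}

For each pseudoline $\ell$ choose $p_\ell\in Q_\ell\cap Q_L$ and $q_\ell\in Q_\ell\cap Q_R$. Let $S_\ell$ be the segment directed from $p_\ell$ to $q_\ell$. We claim that any two segments $S_\ell,S_{\ell'}$ meet. By \eqref{eq:wind}, the quadrilateral $p_\ell q_\ell q_{\ell'}p_{\ell'}$ has both $1$ and $-1$ among its winding numbers, so two opposite sides meet. Suppose that $[p_\ell,p_{\ell'}]$ and $[q_\ell,q_{\ell'}]$ meet at a point $x$, which lies in $Q_L\cap Q_R$. The triangles $xp_\ell q_\ell$ and $xp_{\ell'}q_{\ell'}$ then lie in opposite angles at $x$. Yet by \eqref{eq:wind} both contain $z_c$ in their interiors, where $c$ is the top cell. This contradiction proves the claim.

Let $c$ be a cell other than the bottom one, and let $\ell$ be a pseudoline. Then $c$ lies in a triangle $\gamma$ of the drawing with one side on $\ell$. If $c$ is above $\ell$, use the curves $\ell,L,R$. Otherwise $c$ is above some $\ell'$, and we use $\ell$, $\ell'$, and one of $L,R$. Choose $P_\gamma$ with vertices among the endpoints of the segments, a point of $S_\ell\cap S_{\ell'}$, and a point of $Q_L\cap Q_R$. One side of this triangle is part of $S_\ell$, and it is traversed forwards exactly when $\gamma$ traverses $\ell$ from left to right. By \eqref{eq:wind}, $z_c$ is strictly to the left of $S_\ell$ if $c$ is above $\ell$, and strictly to the right otherwise.

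Thanks to the added pseudoline, each cell of $\A$ contains a cell of the drawing other than the bottom one. So the lines spanned by the $S_\ell$, $\ell\in\A$, realize every sign vector of $\A$. A simple arrangement has the maximum possible number of cells, so they realize no others. Thus $\A$ is stretchable.
\end{proof}

\begin{proof}[Proof of membership]
By \cite{EHM}, it suffices to give a real certificate that can be verified in polynomial time on a real RAM. First test whether $\Delta$ is $\mathbb Q$-acyclic, and reject if it is not.

Let $T$ be a simplex with a vertex $e_\sigma$ for each facet $\sigma$ of $\Delta$. Minimal nonfaces have at most $d+2$ elements, so there are polynomially many. The certificate consists of affine functions $h_{\rho,v}$ on $T$, one for each minimal nonface $\rho$ and each $v\in\rho$, such that
\[
\sum_{v\in\rho}h_{\rho,v}<0\ \text{ on }T,\qquad h_{\rho,v}(e_\sigma)\ge0\ \text{ whenever }v\in\sigma .
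\]
Both conditions can be checked at the vertices of $T$. They imply that the polytopes $Q_v=\{x\in T\mid h_{\rho,v}(x)\ge0\text{ for all }\rho\ni v\}$ have nerve $\Delta$. We require in addition that the $Q_v$ cover $T$, which makes $\Delta$ CUR.

Conversely, take a representation by polytopes, and pull it back along an affine map that sends each $e_\sigma$ into the intersection indexed by $\sigma$. By Farkas' lemma there are functions $h_{\rho,v}$, nonnegative on the $v$-th polytope, with $\sum_{v\in\rho}h_{\rho,v}=-1$. These form a certificate.

It remains to test the covering. Let $F$ be a minimal face of $T$ that is not covered, and let $k=\dim F$. If $k>d$, then $\bigcup_v(Q_v\cap F)$ contains $\partial F$ and misses an interior point, so it has nonzero rational homology in degree $k-1\ge d$. Its nerve is a subcomplex of $\Delta$. This is impossible, since $\Delta$ is $\mathbb Q$-acyclic of dimension at most $d$. So only the polynomially many faces of dimension at most $d$ need to be tested. For each of them, it suffices to enumerate the faces of a hyperplane arrangement in bounded dimension.
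\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

A neural code is \emph{locally perfect} if the link of each missing codeword in the simplicial complex of the code is CUR \cite[Section 9]{JN}. For a complex $\Delta$, the code $\Delta\setminus\{\emptyset\}$ is locally perfect exactly when $\Delta$ is CUR. So by Theorem \ref{thm:ER}, testing this necessary condition for convexity is $\exists\R$-hard, even when all codewords have at most three elements.

Three points are not settled by our methods.

\begin{question}
Can the factor $2(d+1)^2$ in Theorem \ref{thm:upper} be replaced by an absolute constant?
\end{question}

\begin{question}
Is every $2$-dimensional CUR complex with $n$ vertices $O(n)$-CUR? Theorem \ref{thm:dim} shows that this would be optimal, while Theorem \ref{thm:JN}(d) gives $O(n^2)$.
\end{question}

\begin{question}
Does recognizing CUR complexes, given as lists of faces, remain in $\exists\R$ when their dimension is unbounded?
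\end{question}

\end{document}
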